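\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amscd,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\W}{{\mathbb{W}}}
\newcommand{\TW}{{\widetilde{\mathbb{W}}}}
\newcommand{\IW}{{\mathbb{I}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bs}{\backslash}
\newcommand{\sym}[1]{\langle #1 \rangle}

\title{Ghost maps and free Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Brun's theorem that, for a finite group $G$, the
free $G$-Tambara functor on a commutative ring with trivial action consists
of the Witt vectors of Dress and Siebeneicher. The same argument determines
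the free Tambara functor on a ring with an arbitrary action. In that case
the description originally stated by Brun is false, and we correct it.
\end{abstract}
\maketitle

\section*{Introduction}
The Witt vectors of \cite{Witt} are governed by their ghost components:
the ring structure is the only natural one for which these are
homomorphisms. Dress and Siebeneicher \cite{DS} used the same principle to
attach a ring $\W_H(R)$ to a pro-finite group $H$ and a commutative ring
$R$. Brun \cite{Brun} discovered that for finite groups these rings have a
universal property among the functors with restriction, transfer and norm
introduced by Tambara \cite{Tambara}.

Let $G$ be a finite group. The value of a $G$-Tambara functor on the free
orbit $G/e$ is a $G$-ring, that is, a commutative ring on which $G$ acts by
automorphisms. We write $L_G$ for the left adjoint of evaluation at $G/e$.
Our main purpose is to give a short proof of the following result.

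\begin{theo}[Brun]\label{trivial}
Let $H\le G$, and let $R$ be a $G$-ring on which $H$ acts trivially. There
is a ring isomorphism $\W_H(R)\cong L_GR(G/H)$, natural in $R$.
\end{theo}

This is \cite[Theorem 2]{Brun}, where all of $G$ is assumed to act
trivially. (Statements and numbers are quoted from the arXiv version of
\cite{Brun}.) For an arbitrary action, \cite[Theorem 3]{Brun} asserts that
$L_GR(G/H)$ is the quotient of $\W_H(R)$ by an explicit ideal $\IW_H(R)$.
Strickland \cite{Strickland} has remarked that Brun's statements about
nontrivial actions appear to be inaccurate. In fact the assertion is false
for every $G\ne e$, as we show in proposition \ref{counter}. We therefore
prove a corrected statement in its place, with no hypothesis on the ring,
the action or the subgroup.

If $D\le G$ and $I\subseteq G$ is a union of cosets $Dx$, we write
$$a^{D\bs I}=\prod_x xa \qquad (a\in R),$$
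where $x$ runs through representatives of these cosets. For a trivial
action this is the power $a^{|I|/|D|}$. Let $\TW_H(R)$ be the abelian group
with generators $\sym{V,a}$, for $V\le H$ and $a\in R$, and relations
\begin{align}
\sym{hVh^{-1},ha}&=\sym{V,a} \qquad (h\in H),\label{conj}\\
\sym{V,a\cdot vb}&=\sym{V,ab} \qquad (v\in V),\label{slide}\\
\sym{V,a+b}&=\sum_I\sym{V_I,\ a^{V_I\bs I}\,b^{V_I\bs (V-I)}}.\label{sum}
\end{align}
In \eqref{sum} the group $V$ acts on the set of its subsets by left
translation, $I$ runs through representatives of the orbits, and $V_I$ is
the stabilizer of $I$. The relation is imposed for all choices of
representatives.

\begin{theo}\label{general}
For every $G$-ring $R$ and every $H\le G$ there is a natural isomorphism
$\TW_H(R)\cong L_GR(G/H)$. Under it the multiplication is given by
\begin{equation}\label{prod}
\sym{V,a}\cdot\sym{W,b}=\sum_{VhW\in V\bs H/W}
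\sym{D_h,\ a^{D_h\bs V}\,b^{D_h\bs hW}},
\end{equation}
where $D_h=V\cap hWh^{-1}$.
\end{theo}

The relations \eqref{conj} and \eqref{slide} are the identifications that
Brun's ideal is designed to make. The correction lies in \eqref{sum} and
\eqref{prod}, where the operations of $\W_H(R)$ have powers in place of
products of translates.

Both theorems come from three applications of the universal property of
$L_G$. The first shows that $L_GR(G/H)$ is spanned by transfers of norms.
The second produces the ghost homomorphisms, by mapping $L_GR$ to a Tambara
functor $\Gamma$ of functions on orbits. The third reduces injectivity to
the case of polynomial rings, where the ghost homomorphisms detect it. The
main point is that $\Gamma$ can be written so that its axioms are just the
universal properties of pull-backs and dependent products. As a result, the
proof of theorem \ref{trivial} needs neither the Witt polynomials for sum
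and product, nor an explicit model for $L_G$ on polynomial or monoid rings,
nor any change of groups. Brun's combinatorial model, on which his proof
rests, becomes a corollary.

The Witt vectors of monoid rings have been described combinatorially by
Elliott \cite{Elliott} and Nakaoka \cite{Nakaoka}. The closest earlier work
is Strickland's memoir \cite{Strickland}, which was inspired by
\cite{Elliott} and gives a second treatment of trivial actions. The
factorization of the ghost map through $L_GR(G/G)$ is found there. The
method of passing from free objects to all objects by reflexive
coequalizers is used for Witt vectors with coefficients by Dotto, Krause,
Nikolaus and Patchkoria \cite{DKNP} and by Read \cite{Read}. The
Teichm\"uller map below is Brun's. The untwisted forms of \eqref{sum} and
\eqref{prod} go back to \cite{DS}, and \eqref{sum} is an instance of
Tambara reciprocity, which Hill and Mazur \cite{HM} use to present norms of
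Mackey functors. Ghost polynomials twisted by an action occur in
\cite[Example 2.2]{Sulyma}. Finally, $\Gamma$ generalizes the ghost of the
Burnside Tambara functor of Calle and Ginnett, whose axioms are verified by
calculations with cosets in \cite[Section 3]{ghost}. What we add is the
direct construction of $\Gamma$, its use as a target for $L_GR$, and the
treatment of nontrivial actions.

Section \ref{prereq} recalls the definitions. In section \ref{teich} we
find generators for $L_GR(G/H)$, and in section \ref{ghosts} we construct
the ghost homomorphisms. Theorem \ref{trivial} is proved in section
\ref{trivsec}. Section \ref{gensec} contains the counterexample, the proof
of theorem \ref{general} and the combinatorial model.

\section{Prerequisites}\label{prereq}
Rings are commutative with unit, and groups act from the left. Throughout
we fix a finite group $G$ and a subgroup $H$, and we write $L=L_G$. We
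choose representatives $V_1,\dots,V_n$ of the conjugacy classes of
subgroups of $H$ with $|V_1|\le\dots\le|V_n|$. Thus
\begin{equation}\label{triang}
(H/V_j)^{V_i}=\emptyset \quad\text{for } j<i,
\qquad (H/V_i)^{V_i}=N_H(V_i)/V_i.
\end{equation}

The ring $\W_H(R)$ of \cite{DS} is the set $R^n$ with the unique ring
structure which is natural in $R$ and makes the maps
$$\phi_K:R^n\to R,\qquad
\phi_K(a_1,\dots,a_n)=\sum_i |(H/V_i)^K|\,a_i^{|V_i|/|K|}$$
ring homomorphisms for all $K\le H$. Terms with coefficient zero are
omitted.

Let $A\xrightarrow{p}X\xrightarrow{f}Y$ be maps of finite $G$-sets. The
dependent product $\Pi_fA$ is the set of pairs $(y,s)$, where $y\in Y$ and
$s:f^{-1}(y)\to A$ is a section of $p$, with the action
$g(y,s)=(gy,gsg^{-1})$. It sits in the \emph{exponential diagram}
$$
\begin{CD}
X @<p<< A @<{\ev}<< X\times_Y\Pi_fA\\
@VfVV @. @VV{f'}V\\
Y @<q<< \Pi_fA @= \Pi_fA,
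\end{CD}
$$
where $q$ and $f'$ are the projections and $\ev(x,(y,s))=s(x)$.

\begin{defn}
A \emph{Tambara functor} $S$ assigns a ring $S(X)$ to each finite $G$-set
$X$. To each $G$-map $f:X\to Y$ it assigns a ring homomorphism
$f^*:S(Y)\to S(X)$, an additive map $f_+:S(X)\to S(Y)$ and a homomorphism
of multiplicative monoids $f_\bullet:S(X)\to S(Y)$, called restriction,
transfer and norm. The axioms are as follows.
\begin{enumerate}
\item[(T1)] The three assignments are functorial, and restriction
identifies the value of $S$ on a finite disjoint union with the product of
its values on the summands.
\item[(T2)] Given $f:X\to Y$ and $k:Y'\to Y$, the projections $k'$ and $f'$
from $X\times_YY'$ to $X$ and $Y'$ satisfy $k^*f_+=f'_+k'^*$ and
$k^*f_\bullet=f'_\bullet k'^*$.
\item[(T3)] For every exponential diagram,
$f_\bullet p_+=q_+f'_\bullet\ev^*$.
\end{enumerate}
\end{defn}

By (T1) and (T2), the transfer along a map out of a disjoint union is the
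sum of the transfers from the summands, and the norm is the product of the
norms.

We use one foundational result of \cite{Tambara}: Tambara functors are the
same as set-valued functors preserving finite products on a category $U^G$.
This is the definition adopted in \cite{Brun}. The objects of $U^G$ are the
finite $G$-sets, and the categorical product is disjoint union. The set
$U^G(X,Y)$ is the group completion of the monoid, under disjoint union, of
isomorphism classes of \emph{bispans}
$$X\xleftarrow{d}A\xrightarrow{f}B\xrightarrow{q}Y.$$
Such a bispan acts on $S$ as $q_+f_\bullet d^*$, and a difference of
bispans acts as the difference of the corresponding maps.

For a point $z$ of a $G$-set $A$, let $\rho_z:G/e\to A$ be the map
$g\mapsto gz$. The action of $G$ on $S(G/e)$ is given by $ga=\rho_g^*a$.
We write $\eta:R\to LR(G/e)$ for the unit of the adjunction, and
$\pi^W_V:G/V\to G/W$ for the projection when $V\le W$.

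\section{The Teichm\"uller map}\label{teich}
In this section and the next, $R$ is an arbitrary $G$-ring.

\begin{defn}
For $V\le H$ and $a\in R$ we put
$$[V,a]=(\pi^H_V)_+(\pi^V_e)_\bullet\,\eta(a)\in LR(G/H).$$
The \emph{Teichm\"uller map} $t:R^n\to LR(G/H)$ takes $(a_1,\dots,a_n)$ to
$\sum_i[V_i,a_i]$.
\end{defn}

\begin{prop}\label{onto}
The Teichm\"uller map is surjective.
\end{prop}

Let $A$ be a finite free $G$-set. By (T1) and the identity
$\rho_{gz}=\rho_z\rho_g$, a $G$-map $r:A\to R$ determines a unique element
$\hat r\in LR(A)$ with $\rho_z^*\hat r=\eta(r(z))$ for all $z\in A$. This
construction commutes with restriction. Given $G$-maps
$A\xrightarrow{f}B\xrightarrow{q}G/H$, choose representatives $y$ of the
$H$-orbits in $q^{-1}(eH)$. For each $y$, with stabilizer $H_y$, choose
representatives $z$ of the $H_y$-orbits in $f^{-1}(y)$. These points
identify $B$ with $\coprod_yG/H_y$ and $A$ with $\coprod_{y,z}G/e$, in such
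a way that $f$ and $q$ are the standard projections on each summand. Hence,
for any such choices,
\begin{equation}\label{orbit}
q_+f_\bullet\hat r=\sum_y\Big[H_y,\ \prod_z r(z)\Big].
\end{equation}

\begin{lem}\label{gens}
The elements $[V,a]$ generate the abelian group $LR(G/H)$ and satisfy the
relations \eqref{conj}, \eqref{slide} and \eqref{sum}.
\end{lem}
\begin{proof}
Let $S(Y)\subseteq LR(Y)$ consist of the elements $\omega(\hat r)$, where
$F$ is a finite free $G$-set, $r:F\to R$ is a $G$-map and
$\omega\in U^G(F,Y)$. This is a subfunctor of $LR$, and it preserves finite
products because a disjoint union of free $G$-sets is free. It contains
$\eta(R)$, so by the universal property the identity of $LR$ factors
through it. Thus $S=LR$. Each $\omega$ is a difference of two bispans
$F\leftarrow A\to B\to Y$, and in these $A$ is free since it maps to $F$.
Generation now follows from \eqref{orbit}.

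For \eqref{conj}, apply \eqref{orbit} to $G/e\to G/V\to G/H$ and $r(g)=ga$,
choosing $y=hV$ and $z=h$. The case $H=V$ of \eqref{conj} says that the
multiplicative map $(\pi^V_e)_\bullet\eta$ takes the same value on $b$ and
$vb$. This gives \eqref{slide}.

For \eqref{sum}, let $p:G/e\amalg G/e\to G/e$ be the fold map. Then
$\eta(a+b)=p_+\hat r$, where $r$ takes the values $a$ and $b$ on the two
copies of $1\in G$. With $f=\pi^V_e$, axiom (T3) gives
$$f_\bullet\eta(a+b)=q_+f'_\bullet\ev^*\hat r .$$
A section of $p$ over $V$ is determined by the subset $I\subseteq V$ that
it sends to the first summand. So $q^{-1}(eV)$ is the set of subsets of
$V$, with $V$ acting by left translation. The fibre of $f'$ over $I$ is a
copy of $V$, on which $r\circ\ev$ takes $x$ to $xa$ if $x\in I$ and to $xb$
otherwise. Apply \eqref{orbit} with $V$ in place of $H$, and transfer to
$G/H$.
\end{proof}

Proposition \ref{onto} follows from lemma \ref{gens} and part (i) of the
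next lemma.

\begin{lem}\label{normal}
Let $F$ be an abelian group generated by elements $\sym{V,a}$, for $V\le H$
and $a\in R$, which satisfy \eqref{conj} and \eqref{sum}.
\begin{enumerate}
\item[(i)] Every element of $F$ has the form $\sum_{i=1}^n\sym{V_i,a_i}$.
\item[(ii)] If $M$ generates the additive group of $R$, then the elements
$\sym{V_i,m}$ with $m\in M$ generate $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_i$ be the subgroup generated by the $\sym{V_j,a}$ with $j\le i$. By
\eqref{conj} we have $F_n=F$, and $F_{i-1}$ contains $\sym{V,a}$ whenever
$|V|<|V_i|$. The only subsets of $V_i$ with stabilizer $V_i$ are $V_i$ and
$\emptyset$. Hence \eqref{sum} shows that $a\mapsto\sym{V_i,a}$ is an
additive map $R\to F_i/F_{i-1}$. Its image contains a set of generators, so
it is onto. Both statements follow by induction on $i$, starting from
$F_0=0$.
\end{proof}

\section{Ghost homomorphisms}\label{ghosts}
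Fix $K\le H$. Let $R_K$ be the quotient of $R$ by the ideal generated by
the elements $ka-a$ with $k\in K$ and $a\in R$. We write $\overline a$ for
the class of $a$ in $R_K$.

\begin{prop}\label{ghost}
There is a ring homomorphism $\Phi_K:LR(G/H)\to R_K$ such that
$$\Phi_K[V,a]=\sum_{hV\in(H/V)^K}\overline{a^{K\bs hV}}.$$
\end{prop}

For a finite $G$-set $X$, consider the $K$-maps $\alpha:Z\to X$ with $Z$ a
single $K$-orbit, up to isomorphism over $X$. Let $\Gamma(X)$ be the ring
of all $R_K$-valued functions $u$ on the set of these isomorphism classes,
with pointwise operations. We extend each $u$ to $K$-maps $\alpha:Z\to X$
from arbitrary finite $K$-sets by the rule
$$u(\alpha)=\prod_{O\in K\bs Z}u(\alpha|_O).$$
For a $G$-map $f:X\to Y$, elements $u\in\Gamma(X)$ and $v\in\Gamma(Y)$, and
$K$-maps $\alpha:Z\to X$ and $\beta:Z\to Y$ from an orbit $Z$, we define
\begin{equation}\label{ops}
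\begin{aligned}
(f^*v)(\alpha)&=v(f\alpha),\\
(f_+u)(\beta)&=\sum_{\lambda:Z\to X,\ f\lambda=\beta}u(\lambda),\\
(f_\bullet u)(\beta)&=u(X\times_YZ\to X).
\end{aligned}
\end{equation}
The sum is over the $K$-equivariant lifts of $\beta$.

\begin{lem}\label{gamma}
With these operations $\Gamma$ is a Tambara functor.
\end{lem}
\begin{proof}
It is immediate that $f^*$ is a ring homomorphism, that $f_+$ is additive,
and that $f_\bullet$ preserves products and $1$. An orbit mapping to a
disjoint union lands in exactly one summand, so $\Gamma$ takes disjoint
unions to products.

Now observe that \emph{the formulas \eqref{ops} hold for every finite
$K$-set $Z$}, because their right hand sides take disjoint unions in $Z$ to
products. For the second formula this is the distributive law in $R_K$,
since a lift of $\beta$ is a choice of a lift on each orbit. We may
therefore compose the formulas freely.

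Functoriality is then clear for $f^*$ and $f_+$, and for $f_\bullet$ it is
the transitivity of pull-backs. For (T2), let $\beta:Z\to Y'$ be a $K$-map.
The lifts of $\beta$ to $X\times_YY'$ correspond to the lifts of $k\beta$
to $X$, and $(X\times_YY')\times_{Y'}Z=X\times_YZ$. These are the two
required identities. For (T3), let $u\in\Gamma(A)$ and $\beta:Z\to Y$. Then
$$(f_\bullet p_+u)(\beta)=\sum_\lambda u(\lambda),\qquad
(q_+f'_\bullet\ev^*u)(\beta)=\sum_\mu u\big(\ev\circ(\id\times\mu)\big).$$
Here $\lambda$ runs through the $K$-maps $X\times_YZ\to A$ over $X$, and
$\mu$ through the $K$-maps $Z\to\Pi_fA$ over $Y$. The sums agree, because
$\mu\mapsto\ev\circ(\id\times\mu)$ is a bijection between the index sets.
Its inverse takes $\lambda$ to the map $z\mapsto(\beta(z),\lambda(-,z))$.
\end{proof}

\begin{proof}[Proof of proposition \ref{ghost}]
For $a\in R$ and a $K$-map $\alpha:Z\to G/e$ from an orbit, put
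$$\varepsilon(a)(\alpha)=\overline{\alpha(z)a},\qquad z\in Z.$$
By the definition of $R_K$ this does not depend on $z$. The resulting ring
homomorphism $\varepsilon:R\to\Gamma(G/e)$ is $G$-equivariant, since
$$(\rho_g^*\varepsilon(a))(\alpha)=\overline{\alpha(z)ga}
=\varepsilon(ga)(\alpha).$$
It is therefore adjoint to a morphism $LR\to\Gamma$. Let $\Phi_K$ be the
component of this morphism at $G/H$, followed by evaluation at the
inclusion $\{eH\}\to G/H$. The lifts of this inclusion to $G/V$ are the
points $hV\in(H/V)^K$. The pull-back of $\pi^V_e$ along such a point is the
inclusion $hV\to G/e$, on which $\varepsilon(a)$ has the value
$\overline{a^{K\bs hV}}$. So \eqref{ops} gives the stated formula.
\end{proof}

\section{Trivial actions}\label{trivsec}
For a $G$-set $X$, finite or not, let $\Z[X]$ be the polynomial ring on
$X$, with $G$ permuting the variables. Every $G$-ring $R$ is a quotient of
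the polynomial ring $\Z[R]$ on its underlying $G$-set. The following lemma
reduces both theorems to such rings.

\begin{lem}\label{descent}
Let $E$ be a functor from $G$-rings to sets which preserves surjections,
and let $\tau_R:E(R)\to LR(G/H)$ be a natural surjection. If $\pi:P\to R$
is a surjection of $G$-rings and $\tau_P$ is bijective, then $\tau_R$ is
bijective.
\end{lem}
\begin{proof}
Put $Q=P\times_RP$. Then $R$ is the coequalizer of the projections
$Q\rightrightarrows P$, so $LR$ is the coequalizer of
$LQ\rightrightarrows LP$. These pairs are reflexive, the diagonal giving a
common section. Reflexive coequalizers of sets commute with finite
products. Hence the objectwise coequalizer of $LQ\rightrightarrows LP$ is a
Tambara functor, and so it is $LR$.

The map $E(\pi)\tau_P^{-1}:LP(G/H)\to E(R)$ coequalizes the two maps from
$LQ(G/H)$, as one sees by composing with the surjection $\tau_Q$. It
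therefore induces a map $s:LR(G/H)\to E(R)$, and by naturality
$s\tau_RE(\pi)=E(\pi)$. Since $E(\pi)$ is onto, $s\tau_R=\id$.
\end{proof}

\begin{proof}[Proof of theorem \ref{trivial}]
The map $t:\W_H(R)\to LR(G/H)$ is natural, and it is onto by proposition
\ref{onto}. As $H$ acts trivially, $R_K=R$ for all $K\le H$, and
proposition \ref{ghost} says that $\Phi_Kt=\phi_K$. Thus $\Phi t=\phi$,
where $\Phi$ and $\phi$ have the components $\Phi_{V_i}$ and $\phi_{V_i}$.

Suppose first that $R$ is torsion free. By \eqref{triang},
$\phi_{V_i}(a)$ is the sum of $|N_H(V_i)/V_i|\,a_i$ and a polynomial in
$a_{i+1},\dots,a_n$. So $\phi$ is injective. It follows that $t$ is
bijective and that $\Phi$ is injective. Since $\Phi$ and $\Phi t$ are ring
homomorphisms, so is $t$.

In general, $P=\Z[R]$ is torsion free and $H$ acts trivially on it. Lemma
\ref{descent}, with $E(R)=R^n$, shows that $t$ is bijective for $R$. It is
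a ring homomorphism because its composite with the surjective homomorphism
$\W_H(P)\to\W_H(R)$ is one.
\end{proof}

The ring structure of $\W_H(R)$ was not used in proving that $t$ is
bijective and that $\Phi_Kt=\phi_K$. Transport of structure along $t$ thus
also proves its existence for finite $H$. Its uniqueness follows from the
injectivity of $\phi$ for $\Z[R]$. So only the definition is needed from
\cite{DS}.

\section{Arbitrary actions}\label{gensec}
We first explain why \cite[Theorem 3]{Brun} has to be changed. The ideal
$\IW_G(R)\subseteq\W_G(R)$ appearing there is generated by the differences
$a-b$ of Witt vectors whose components at each subgroup $K$ have the form
$$a_K=c_1\cdots c_m,\qquad b_K=(g_1c_1)\cdots(g_mc_m).$$
Here $m\ge1$, the $c_j\in R$ and the $g_j\in N_G(K)$ may depend on $K$, and
$g_1K=\dots=g_mK$.

\begin{prop}\label{counter}
Let $G\ne e$, and let $R$ be the ring of functions $G\to\Z$, with $G$
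acting by translation. Then $\W_G(R)/\IW_G(R)=0$, but $LR(G/G)\ne0$.
\end{prop}
\begin{proof}
Let $\delta_x\in R$ be the characteristic function of $x\in G$. Let $w_x$
be the Witt vector with component $\delta_x$ at $G$ and $0$ elsewhere. For
$g\ne1$ we have $\delta_x\cdot\delta_x=\delta_x$ and
$\delta_x\cdot g\delta_x=0$, so $w_x=w_x-0$ is one of the generators of
$\IW_G(R)$. For every $K$ we have $\phi_K(w_x)=\delta_x$, and hence
$\phi_K(\sum_xw_x)=1$. As $R$ is torsion free, $\sum_xw_x=1$, and the
quotient is zero. On the other hand, $\Phi_e$ is a unital homomorphism from
$LR(G/G)$ to the nonzero ring $R$.
\end{proof}

The discrepancy can be traced to \cite[Lemma 4.2]{Brun}, which has powers
where \eqref{sum} has products of translates. For $G=H=\{1,g\}$ the cross
term in $[G,a+b]$ is $[e,a\cdot gb]$, and not $[e,ab]$.

By lemma \ref{gens}, the rule $\sym{V,a}\mapsto[V,a]$ defines a natural
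surjective homomorphism $\tau:\TW_H(R)\to LR(G/H)$. Consider the case
$R=\Z[X]$. Then $R_{V_i}=\Z[V_i\bs X]$, and $N_H(V_i)$ permutes the
monomials of this ring. Choose a set $M_i$ of monomials of $R$ which maps
bijectively to the set of $N_H(V_i)$-orbits of monomials of $R_{V_i}$.

\begin{prop}\label{basis}
For $R=\Z[X]$ the map $\tau$ is bijective, and the elements $[V_i,m]$ with
$1\le i\le n$ and $m\in M_i$ form a $\Z$-basis of $LR(G/H)$.
\end{prop}
\begin{proof}
Let $m$ be a monomial. By \eqref{slide}, applied to one variable at a time,
$\sym{V_i,m}$ depends only on $\overline m\in R_{V_i}$. By \eqref{conj} it
depends only on the $N_H(V_i)$-orbit of $\overline m$. So by lemma
\ref{normal}(ii) the $\sym{V_i,m}$ with $m\in M_i$ generate $\TW_H(R)$. It
remains to show that their images are linearly independent.

Given a nontrivial linear relation among the images, let $i$ be the largest
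index occurring in it, and apply $\Phi_{V_i}$. By proposition \ref{ghost}
and \eqref{triang}, the terms of smaller index vanish, and
$$\Phi_{V_i}[V_i,m]=\sum_{h\in N_H(V_i)/V_i}h\,\overline m .$$
These polynomials are nonzero, and for different $m\in M_i$ they have no
monomial in common. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{general}]
The functor $\TW_H$ preserves surjections, so $\tau$ is bijective for every
$R$ by proposition \ref{basis} and lemma \ref{descent}.

It remains to compute products. Suppose that the bispans
$A=A\to B\to Y$ and $A'=A'\to B'\to Y$ are applied to elements $s$ and $s'$
of a Tambara functor. By (T3) for $B\amalg B'\to Y\amalg Y\to Y$, followed
by (T2), the product of the results is the value on $(s,s')$ of the bispan
\begin{equation}\label{bispanprod}
A\amalg A'\leftarrow(A\times_YB')\amalg(B\times_YA')\to B\times_YB'\to Y.
\end{equation}
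Take $A=A'=G/e$, $B=G/V$, $B'=G/W$ and $Y=G/H$, with $s=\eta(a)$ and
$s'=\eta(b)$. The $H$-orbits of $B\times_YB'$ over $eH$ are represented by
the points $(eV,hW)$, one for each double coset $VhW$. Such a point has
stabilizer $D_h$, and its fibre under the middle map is $V\amalg hW$. Now
\eqref{orbit} gives \eqref{prod}.
\end{proof}

We finish by recovering Brun's combinatorial model. For a finite $G$-set
$X$, let $\widetilde U^G(X,Y)\subseteq U^G(X,Y)$ be the subgroup generated
by the bispans $X\leftarrow A\to B\to Y$ with $A$ free. It is a ring. The
product of two bispans is obtained from \eqref{bispanprod} by composing the
left map with $A\amalg A'\to X$, and the unit has $A=\emptyset$ and $B=Y$.

\begin{cor}\label{model}
For a finite $G$-set $X$ there is a ring isomorphism
$$\widetilde U^G(X,G/H)\cong L(\Z[X])(G/H).$$
If $H$ acts trivially on $X$, both rings are isomorphic to $\W_H(\Z[X])$.
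\end{cor}
\begin{proof}
Send $X\xleftarrow{d}A\xrightarrow{f}B\xrightarrow{q}G/H$ to
$q_+f_\bullet\hat d$, regarding $d$ as a map to $\Z[X]$. This is a ring
homomorphism by \eqref{bispanprod}. Its source has a basis consisting of
the classes with $A$ free and $B$ an orbit. Such a class amounts to an
index $i$, with $B=G/V_i$, together with the finite free $V_i$-set
$f^{-1}(eV_i)$ over $X$, up to isomorphism and the action of $N_H(V_i)$.
Finite free $V_i$-sets over $X$ are classified by the number of their
orbits over each $V_i$-orbit of $X$, that is, by the monomials of
$\Z[V_i\bs X]$. So by \eqref{orbit} this basis is mapped bijectively to the
basis of proposition \ref{basis}. The last statement is theorem
\ref{trivial}.
\end{proof}

The restriction to free $A$ is present in \cite[Theorem 5.5]{Brun} but
missing from \cite[Theorem 1]{Brun}, and it cannot be dropped. Indeed, let
$G$ have order two and let $X$ be a point. Modulo the bispans with $B$
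free, $U^G(X,G/G)$ is a polynomial ring on two generators, given by $B=G/G$
and $A=G/G$ or $G/e$. But any two elements of $\W_G(\Z[x])$ are
algebraically dependent, since $\phi$ embeds this ring in
$\Z[x]\times\Z[x]$.

\end{document}
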